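\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\spc}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
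\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Geometric orderings and category $\mathcal{O}$ for all complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a complex reflection group $W$ and a rational parameter $\theta$ of its Cherednik algebra we attach a crepant partial resolution $M_\theta$ of $(\h\oplus\h^*)/W$, and we determine the geometric ordering on its $\C^*$-fixed points. These points are labelled by the Calogero--Moser families, and the ordering is generated by the non-zero entries of one matrix computed from the character table.

The same ordering is generated by the decomposition numbers of the categories $\OO_{r\theta}$ with $r>0$. Thus it is a highest weight ordering, and none of its relations can be dropped. The $c$-function, and for Coxeter groups Lusztig's $a$-function, are the values of moment maps at the fixed points. This extends results of Gordon from smooth cyclic quiver varieties to all $W$ and all $\theta$.
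\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $W\subset GL(\h)$ be a finite complex reflection group. We compare three ways of ordering its irreducible representations. One comes from the geometry of $(\h\oplus\h^*)/W$, one from the character table, and one from category $\OO$ for the rational Cherednik algebra. We will see that they coincide.

\subsection{Earlier work}
Gordon \cite{G2} took $W=G(\ell,1,n)$ and a parameter off the G.I.T.\ walls. He showed that the $c$-function gives the critical values of a Morse function on a smooth quiver variety, so that the $c$-ordering refines the \emph{geometric ordering} defined by closures of attracting sets. He treated the $a$-function similarly, and asked whether $\OO$ is a highest weight category for the geometric ordering, \cite[Question 10.1]{G2}.

He also identified this ordering with a dominance ordering. Prze\'zdziecki \cite{P} found an error in the proof, and established that the dominance ordering refines the geometric one. It is for the dominance ordering that Dunkl and Griffeth \cite{DG} proved the highest weight property. Liboz \cite{L} carried the comparison with the $a$- and $c$-functions to the walls, and to $G(\ell,e,n)$ with $e\nmid n$. The analogous ordering for bow varieties of finite type $A$ is computed in \cite{BFR}.

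Most groups $W$ admit no symplectic resolution. In this generality Bellamy, Schedler and Thiel \cite{BST} proved that the number of fixed points on a $\Q$-factorial terminalisation is the generic number of Calogero--Moser families. Kivinen \cite{Ki} studies the fixed points of related varieties for Weyl groups.

\subsection{The varieties}\label{thmc}
Let $W$ be arbitrary and let $\theta$ be any rational parameter. It partitions $\irr W$ into Calogero--Moser families, on each of which the $c$-function $c_\theta$ is constant. We construct a normal variety $M_\theta$ with a projective crepant birational morphism to $(\h\oplus\h^*)/W$ and a lift of the hyperbolic $\C^*$-action. Every such partial resolution arises from some $\theta$, and the smooth quiver varieties of \cite{G2} arise from the expected one, see Section \ref{conn}.

\begin{thm}
The $\C^*$-fixed points of $M_\theta$ are naturally labelled by the families, $F\mapsto p_F$. There is a moment map $f_\theta$ for the action of $U(1)$ such that $f_\theta(p_F)=c_\theta(F)$.
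\end{thm}

Let $M_F^+$ be the set of points that tend to $p_F$ as $s\in\C^*$ tends to $0$. The geometric ordering is generated by the rule
$$F'\prec F\quad\text{if}\quad F'\neq F\ \text{ and }\ \overline{M_F^+}\cap M_{F'}^+\neq\emptyset .$$
The theorem implies that $c_\theta(F')>c_\theta(F)$ whenever $F'\prec F$.

\subsection{The character table}\label{thmN}
Put $d(w)=\dim\h^w$ and $\chi_F=\sum_{E\in F}(\dim E)\chi_E$, and define
$$N(F,F')=\frac1{|W|}\sum_{w\in W}d(w)\,\chi_F(w)\,\overline{\chi_{F'}(w)}.$$
We say that $F$ \emph{covers} $F'$ if $F'\prec F$ and no family lies strictly between them.

\begin{thm}
If $F\neq F'$ and $N(F,F')\neq0$, then $F$ and $F'$ are comparable. If $F$ covers $F'$, then $N(F,F')>0$. Consequently $F'\prec F$ if and only if there is a chain $F=F_0,\dots,F_k=F'$, with $k\geq 1$, such that
$$N(F_{i-1},F_i)\neq0\quad\text{and}\quad c_\theta(F_{i-1})<c_\theta(F_i)\qquad\text{for all }i.$$
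\end{thm}

\subsection{Category $\OO$}\label{thmO}
Write $\Delta_r(E)$ and $L_r(E)$ for the standard and simple objects of $\OO_{r\theta}$. The next theorem answers Gordon's question for every $W$ and shows that the answer is optimal.

\begin{thm}
The geometric ordering is generated by those relations $F'\prec F$ for which $[\Delta_r(E):L_r(E')]\neq0$ for some $r\in\Q_{>0}$ and some distinct $E\in F$, $E'\in F'$. In particular $\OO_\theta$ is a highest weight category for $\prec$, and any ordering of the families which is a highest weight ordering for all $\OO_{r\theta}$, $r\in\Q_{>0}$, contains $\prec$.
\end{thm}

\subsection{Hecke algebras}\label{thma}
The circle which rescales only $\h^*$ gives a second moment map. Let $A_\theta(F)$ be its value at $p_F$.

\begin{thm}
If $F'\prec F$ then $A_\theta(F')<A_\theta(F)$. For every $E\in F$ we have
\begin{equation}\label{Aform}
A_\theta(F)=\sum_{E'\in\irr W}\frac{\dim E'}{\dim E}\,\langle d\chi_{E'},\chi_E\rangle\,\max\{0,\,c_\theta(E')-c_\theta(E)\}.
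\end{equation}
If $W$ is a Coxeter group, this is Lusztig's $a$-invariant of $E$ for the weight function $-\theta$.
\end{thm}

\subsection{The case $W=G_4$}
Here $d$ is $2$ at the identity, $1$ at the eight reflections and $0$ elsewhere. If $s$ is a reflection then
$$12\langle d\chi_E,\chi_{E'}\rangle=\dim E\dim E'+4\operatorname{Re}\big(\chi_E(s)\overline{\chi_{E'}(s)}\big).$$
For $E\ne E'$ this takes the values $-2,-1,2,3,4,6$. So the geometric ordering is total whenever $c_\theta$ separates the seven irreducible representations.

\subsection{Method}
The variety $M_\theta$ is the special fibre of a family whose other fibres are Calogero--Moser spaces. This is a twistor deformation in the sense of Kaledin \cite{Ka}. Proposition \ref{twistor} adapts his argument that the general fibre is affine, and gives an explicit form of Namikawa's local triviality \cite{Nam}.

On this family we compare two Koszul complexes, one supported on the attracting sets and one on the repelling sets. Such supports underlie the triangularity of wreath Macdonald polynomials in \cite{BF}. The matrix $N$ appears at first order in the weight of the symplectic form; the idea of expanding in that weight is taken from \cite{MO}.

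\subsection{Organisation and notation}
Section 2 collects facts about Cherednik algebras and Section 3 constructs $M_\theta$. The four theorems are proved in Sections 4 to 7, with one calculation left to the appendix. Section 8 identifies the varieties. Throughout, $n=\dim\h$ and $\langle\ ,\ \rangle$ is the usual inner product of class functions. We fix $\theta$ and write $c$ and $A$ for $c_\theta$ and $A_\theta$.

\section{Rational Cherednik algebras and families}

\subsection{Parameters}\label{par}
For a reflecting hyperplane $H=\ker\alpha_H$ let $W_H$ be its pointwise stabiliser, of order $e_H$. Let $\epsilon_{H,\eta}\in\C W_H$ be the idempotent of $\eta\in\irr W_H$. A \emph{parameter} is a $W$-invariant collection of rational numbers $\theta=(\theta_{H,\eta})$ with $\theta_{H,1}=0$. Put
$$b_H=e_H\sum_\eta\theta_{H,\eta}\epsilon_{H,\eta},\qquad \mathbf b=\sum_Hb_H .$$
The central element $\mathbf b$ acts on $E\in\irr W$ by a rational number, which is $c(E)$.

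Let $\psi^k$ be the virtual character $w\mapsto\tr(w^k|\h^*)$. It has period $|W|$ in $k$, and
\begin{equation}\label{avg}
d=\frac1{|W|}\sum_{k=1}^{|W|}\psi^k .
\end{equation}
In particular $\langle d\chi_E,\chi_{E'}\rangle$ and $N(F,F')$ are rational and symmetric.

\subsection{The algebras, \cite{DO}, \cite{EG}}
Fix dual bases $x_i$ of $\h^*$ and $y_i$ of $\h$. Adjoin to $\C[\h^{\rm reg}]\rtimes W$ a second copy of $\h$, with commuting basis $\xi_i$ satisfying $[\xi_i,x_j]=t\delta_{ij}$. The Cherednik algebra $\mathsf H_{t,z\theta}$ is the subalgebra generated by $\C[\h]$, $W$ and the commuting elements
\begin{equation}\label{dunkl}
y_i=\xi_i-z\sum_H\frac{\alpha_H(y_i)}{\alpha_H}\,b_H .
\end{equation}
It contains the Euler element $\eu=\sum x_i\xi_i=\sum x_iy_i+z\mathbf b$. The standard module attached to $E$ is induced from $\C[\h^*]\rtimes W$, with the $y_i$ acting on $E$ by zero.

\subsection{The case $t=0$}\label{t0}
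Let $z$ be an indeterminate, let $\mathbf H=\mathsf H_{0,z\theta}$, and let $\X$ be the spectrum of its centre. We use the following facts from \cite{EG} and \cite{BR}.

The algebra $\mathbf H$ is finite over its centre. The variety $\X$ is normal and Gorenstein, and it is finite and flat over $\A^1\times\h/W\times\h^*/W$. Its fibre over $z=0$ is $X_0=(\h\oplus\h^*)/W$. Its fibre over $z=1$ is the Calogero--Moser space $X_\theta$, the spectrum of the centre of $\mathsf H_{0,\theta}$. The preimage of $\h^{\rm reg}/W$ is $U=\A^1\times T^*(\h^{\rm reg}/W)$. The Poisson bracket on $U$, with $\{\xi_i,x_j\}=\delta_{ij}$ and $z$ central, extends to $\X$.

Give $x_i$, $y_i$ and $z$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. This defines an action of $T=(\C^*)^2$ on $\X$. By $\C^*$ we always mean the subgroup $\{(s,s^{-1})\}$. A function $g$ of bidegree $(a,b)$ has \emph{degree} $\deg g=a-b$, so that
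$$g(s\cdot v)=s^{\deg g}g(v),\qquad\{\eu,g\}=(\deg g)\,g.$$
The second factor of $T$ identifies the fibres over $z\neq0$ with each other, and contracts $\X$ into $X_0$.

\subsection{Families, \cite{G1}}\label{fam}
The $\C^*$-fixed points of $X_\theta$ are the finitely many points above the origin of $\h/W\times\h^*/W$. Let $\Delta^0(E)$ be the standard $\mathsf H_{0,\theta}$-module. Its quotient by $\C[\h]^W_+$ is indecomposable, so it is supported at a single fixed point. This quotient has a simple graded head $L^0(E)$, and every simple module supported at a fixed point is of this form.

A \emph{family} $F$ is the set of all $E$ which give the same fixed point; we call that point $p_F'$. The function $\eu$ takes the value $c(E)$ there, so $c$ is constant on $F$.

\section{Partial resolutions}

\subsection{The Liouville form}\label{liou}
Let $\lambda=\sum\xi_i\,dx_i$. All differential forms are taken relative to $\A^1$.

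\begin{lem}
Let $D$ be an irreducible component of $\X\setminus U$, with local equation $g$. There is $\rho_D\in\Q$ such that $\lambda-z\rho_D\,dg/g$ is regular at the generic point of $D$.
\end{lem}

\begin{proof}
By flatness, $D$ dominates the product of $\A^1$ with the image of a hyperplane $H$. Near a general point of $H$, the operators \eqref{dunkl} differ from those of $W_H$ by terms without poles. Hence, as in \cite[Theorem 3.2]{BE}, the pair $U\subset\X$ is \'etale locally over $\h/W$ the corresponding pair for $W_H$ acting on $\h$.

For that group take $x_1=\alpha_H$, and take $x_2,\dots,x_n$ invariant. The centre is generated by $z$, the $x_i$ and $\xi_i$ with $i\geq2$, and $u=x_1^{e_H}$, $v=y_1^{e_H}$, $\gamma=x_1\xi_1$. We have
$$uv=\prod_\eta(\gamma-e_Hz\theta_{H,\eta}),\qquad\lambda=\frac{\gamma}{e_H}\frac{du}{u}+\sum_{i\geq2}\xi_i\,dx_i .$$
So $D$ is given by $u=0$ and $\gamma=e_Hz\theta_{H,\eta}$ for some $\eta$, and we can take $\rho_D=\theta_{H,\eta}\ord_D(u)$.
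\end{proof}

\subsection{Definition of $M_\theta$}\label{defM}
Put $D_\theta=\sum\rho_DD$. Choose $m\geq1$ such that $mD_\theta$ is integral, and set
$$R=\bigoplus_{j\geq0}R_j,\qquad R_j=\{\sigma\in\C(\X):\dv\sigma\geq jmD_\theta\}.$$
The quotient singularity $X_0$ is klt. By inversion of adjunction, \cite[Theorem 5.50]{KM}, the pair $(\X,X_0)$ is plt near $X_0$. By the $T$-action it is plt everywhere, so $\X$ is klt.

On a klt variety the section algebra of any Weil divisor is finitely generated, by \cite{BCHM} and \cite[Theorem 92]{Ko}. Enlarging $m$, we may assume that $R$ is generated by $R_1$ over $R_0$. By \cite[Lemma 6.2]{KM} the variety $\Y=\proj R$ is normal, and the projective morphism $\pi:\Y\to\X$ is an isomorphism in codimension one. The line bundle $\LL=\OO_\Y(-mD_\theta)$ is ample, and $T$ acts on $\Y$ and $\LL$. We define
$$M_\theta=\{z=0\}\subset\Y .$$

As $\pi$ contracts no divisor, $M_\theta$ is the strict transform of $X_0$ and $K_\Y+M_\theta=\pi^*(K_\X+X_0)$. Hence $(\Y,M_\theta)$ is plt, and $M_\theta$ is normal by \cite[Proposition 5.51]{KM}. By adjunction the projective birational morphism $M_\theta\to X_0$ is crepant.

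\subsection{}\label{twistor}
Let $\sigma\in R_j$ be non-zero and bihomogeneous, with $j>0$. Let $\Y_\sigma$ be the affine open set on which $\sigma$ generates $\LL^j$. Using the coordinates $z,x_i,\xi_i$ of $U$, put
$$\lambda_\sigma=\lambda-\frac z{jm}\frac{d\sigma}\sigma,\qquad\partial_\sigma=\frac\partial{\partial z}-\frac1{jm\,\sigma}\{\sigma,-\}.$$
On $\Y_\sigma$ we have $\dv\sigma=jmD_\theta$. So $\lambda_\sigma$ is regular there in codimension one, by Lemma \ref{liou}.

\begin{prop}
\begin{enumerate}
\item[(i)] The operator $\partial_\sigma$ is a derivation of $\C[\Y_\sigma]$ of degree $0$. It satisfies $\partial_\sigma(z)=1$ and $\partial_\sigma(\eu)=(\deg\sigma)/jm$.
\item[(ii)] The morphism $\pi$ is an isomorphism over $z\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The formulas and the degree follow from \ref{t0}. By normality it is enough to check regularity in codimension one. On $U\cap\Y_\sigma$ the function $\sigma$ is a unit, so $\partial_\sigma$ is regular.

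For the remaining divisors write $(f\,dg)^\sharp=f\{g,-\}$. Let $\zeta=z\partial_z+\sum\xi_i\partial_{\xi_i}$ be the vector field generating the second factor of $T$. Since $\lambda^\sharp=-\sum\xi_i\partial_{\xi_i}$, we have
$$z\partial_\sigma=\zeta+\lambda_\sigma^\sharp .$$
At the generic point of any of these divisors, the right hand side is regular and $z$ is a unit.

(ii) Let $Y$ be the fibre of $\Y$ over $z=1$. It is klt, because $\Y\setminus M_\theta\cong\C^*\times Y$. On a klt variety, a form which is regular in codimension one extends to a log resolution, \cite[Theorem 1.4]{GKKP}. For bihomogeneous $\sigma,\tau\in R_1$ we have $m(\lambda_\tau-\lambda_\sigma)=d\log(\sigma/\tau)$ on $Y$. These forms therefore define a connection on the pullback of $\LL$ to a projective log resolution of $Y$.

That pullback must have degree zero on every complete curve. As $\LL$ is ample, $Y$ contains no complete curve. So over $z\neq0$ the morphism $\pi$ is finite and birational onto a normal variety.
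\end{proof}

\section{The $c$-function as a moment map}

\subsection{Fixed points}\label{fix}
By Proposition \ref{twistor}(ii) we may regard $p'_F$ as a point of $\Y$. Let $C_F$ be the closure of its $T$-orbit. It is proper over $\A^1$, and hence is a section of $\Y\to\A^1$. Let $p_F$ be its point over $z=0$.

\begin{lem}
The fixed locus $\Y^{\C^*}$ is the disjoint union of the curves $C_F$. If $\sigma\in R_j$ is bihomogeneous and $p_F\in\Y_\sigma$, then $\deg\sigma=jm\,c(F)$.
\end{lem}

\begin{proof}
The fixed locus in $\Y_\sigma$ is cut out by the functions of non-zero degree. They generate a $\partial_\sigma$-stable ideal. In characteristic zero, the minimal primes over a stable ideal are stable, \cite{S}. Moreover a proper stable ideal contains no power of $z$, because $\partial_\sigma(z)=1$.

It follows that no component of the fixed locus lies in $M_\theta$, so the components are the $C_F$. Two of them can meet only where $z=0$. The sum of their ideals is stable, so they do not meet at all.

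Finally, $\eu-z\,c(F)$ vanishes on $C_F$. Hence so does its image under $\partial_\sigma$, which is the constant $(\deg\sigma)/jm-c(F)$.
\end{proof}

\subsection{The moment map}\label{morse}
Choose bihomogeneous generators $g_i$ of the maximal homogeneous ideal of $\C[X_0]$, and bihomogeneous generators $\sigma_i$ of the $R_0$-module $R_1$. They embed $M_\theta$ equivariantly in the product of an affine space and a projective space. For suitably normalised flat and Fubini--Study forms, $U(1)$ has the moment map
\begin{equation}\label{mom}
f_\theta=\sum_i(\deg g_i)|g_i|^2+\frac1m\,\frac{\sum_i(\deg\sigma_i)|\sigma_i|^2}{\sum_i|\sigma_i|^2}.
\end{equation}
All the $g_i$ vanish at $p_F$, so $f_\theta(p_F)=c(F)$ by Lemma \ref{fix}. This proves Theorem \ref{thmc}.

Write $F\to F'$ if some non-fixed point of $M_\theta$ tends to $p_F$ as $s\to0$ and to $p_{F'}$ as $s\to\infty$. The function $f_\theta$ increases strictly along non-trivial $\R_{>0}$-orbits. So $F\to F'$ implies $c(F)<c(F')$.

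\subsection{Attracting sets}\label{attr}
Let $\Y^+$ and $\Y^-$ be the zero sets of $\C[\h^*]^W_+$ and $\C[\h]^W_+$. By properness, these are the sets of points with a limit as $s\to0$ and as $s\to\infty$ respectively. Let $\Y_F^\pm\subset\Y^\pm$ consist of the points whose limit lies on $C_F$. Let $M_F^\pm$ and $X_F^\pm$ be its fibres over $z=0$ and $z=1$, and let $\Lambda_F^\pm$ be its closure.

Since $X_\theta$ is affine, the sets $X_F^+$ are closed and disjoint. Their union underlies a scheme which is finite and flat over $\h/W$, so each has pure dimension $n$. The same holds for the $X_F^-$.

As $\LL$ is ample, for large $j$ we can choose bihomogeneous sections $\sigma_F\in R_j$ such that $\UU_F:=\Y_{\sigma_F}$ contains $C_F$ and meets no other $C_{F'}$. Then $\Y_F^+$ is cut out in $\UU_F$ by the functions of negative degree, and $\Y_F^-$ by those of positive degree. Both ideals are stable under $\partial_{\sigma_F}$. The argument of \ref{fix} now gives the following.

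\begin{lem}
Every component of $\Y_F^\pm$ dominates $\A^1$ and has dimension $n+1$. Hence $\dim M_F^\pm=n$.
\end{lem}

\subsection{Chains of orbits}\label{chain}

\begin{lem}
Let $V\subset\Y$ be closed, irreducible and $\C^*$-stable, with $p_F\in V$. Then either $V\cap\UU_F\subset\Y_F^-$, or $V$ meets $M_F^+\setminus\{p_F\}$. The same is true with the signs exchanged.
\end{lem}

\begin{proof}
Let $B$ be the graded domain $\C[V\cap\UU_F]$. If $B_{>0}=0$, the first alternative holds. Otherwise $\proj B_{\geq0}\to\spc B_0$ is dominant and projective, hence surjective. So there are a homogeneous $g$ of positive degree and a point $v\in\spc B[g^{-1}]$ with the same image as $p_F$ in $\spc B_0$. The orbit closure of $v$ contains $p_F$, which is the closed orbit in this fibre. Since $g(v)\neq0$, the point $v$ is not fixed, and it approaches $p_F$ as $s\to0$.
\end{proof}

\begin{cor}
The geometric ordering is generated by the relations $F'\prec F$ with $F\to F'$. If $p_{F'}\in\Lambda_F^+$ then $F'\preceq F$, and if $p_{F'}\in\Lambda_F^-$ then $F\preceq F'$.
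\end{cor}

\begin{proof}
Let $V$ be a component of $\Lambda_F^+$ containing $p_{F'}$, where $F'\neq F$. Its open subset $V\cap\UU_{F'}$ meets $\Y_F^+$, so it is not contained in $\Y_{F'}^+$. By the lemma, $V$ contains a non-fixed point of $M_{F'}^-$. As $V\subset\Y^+$, this point tends to some $p_{F''}\in V$ as $s\to0$. Thus $F''\to F'$.

Repeat the argument with $F''$. Since $c$ decreases, we arrive at a chain $F\to\cdots\to F'$. In the same way $p_{F'}\in\Lambda_F^-$ gives a chain $F'\to\cdots\to F$.

If $\overline{M_F^+}$ meets $M_{F'}^+$, then it contains $p_{F'}$, so there is a chain from $F$ to $F'$. Conversely, $F\to F'$ gives $p_{F'}\in\overline{M_F^+}$.
\end{proof}

\subsection{Covers}\label{cover}

\begin{lem}
If $F$ covers $F'$, then $\dim(\Lambda_F^+\cap\Lambda_{F'}^-)\leq1$.
\end{lem}

\begin{proof}
The intersection lies in $\Y^+\cap\Y^-$. It has no point with $z\neq0$, since the only points of $\Y^+\cap\Y^-$ there are fixed points. So it is projective. By Corollary \ref{chain} its only fixed points are $p_F$ and $p_{F'}$.

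The zero set of the ample section $\sigma_{F'}$ on it is projective and $\C^*$-stable, with only one fixed point $p_F$. This zero set has no other point, as otherwise $F\to F$. The bound follows.
\end{proof}

\section{Character-theoretic description of the geometric ordering}

\subsection{Local characters}\label{loc}
Let $S$ be $T$ or $\C^*$, and let $\spc B$ be an affine $S$-variety with a unique fixed point $p$. We record the bidegree $(a,b)$ by the \emph{weight} $q^{a-b}\hbar^b$. Thus $z$ has weight $\hbar$, and restriction to $\C^*$ is given by $\hbar=1$.

Tensor the Grothendieck group of equivariant coherent sheaves with the fraction field of the representation ring of $S$. By Thomason's localisation theorem, \cite[Th\'eor\`eme 2.1]{T}, the result is one-dimensional with basis $[\C_p]$. Define the \emph{local character} by $[\GG]=\ch(\GG)[\C_p]$. For a $T$-equivariant sheaf or complex on $\Y$, let $\ch_F(\GG)$ be the local character of its restriction to $\UU_F$.

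\begin{lem}
\begin{enumerate}
\item[(i)] Let $S=\C^*$ and $\dim\supp\GG\leq k$. Then $\mu_k(\GG)=\lim_{q\to1}(1-q)^k\ch(\GG)$ exists. It is a linear function of the $k$-dimensional cycle of $\GG$, and components missing $p$ contribute zero. If every point of $\supp\GG$ tends to $p$ as $s\to\infty$, then $\ch(\GG)$ is the Hilbert series of $\GG$.
\item[(ii)] Let $\GG$ be $T$-equivariant on $\Y$. Then $(1-\hbar)\ch_F(\GG)$ is regular along $\hbar=1$, where it equals the local character of $\GG|_{z=1}$ at $p_F'$. If $C_F\not\subset\supp\GG$, then $\ch_F(\GG)$ itself is regular along $\hbar=1$, where it equals the local $\C^*$-character at $p_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Every equivariant sheaf is filtered by shifts of sheaves $\OO_V$, with $V$ irreducible and stable. If $V$ is not fixed pointwise by $\C^*$, it carries a non-zero homogeneous function $g$ of non-zero degree, and
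\begin{equation}\label{rec}
(1-\mathrm{weight}(g))\,[\OO_V]=[\OO_V/g\OO_V].
\end{equation}
Part (i) follows by induction on the dimension; Hilbert series satisfy the same recursion.

In (ii) the induction ends at $\C_{p_F}$ or at $\OO_{C_F}$. It gives $[\GG]=r_0[\C_{p_F}]+r_1[\OO_{C_F}]$, with $r_0$ and $r_1$ regular along $\hbar=1$. Hence $\ch_F(\GG)=r_0+r_1/(1-\hbar)$, and the second term is absent if $C_F\not\subset\supp\GG$. The exact sequences used remain exact when restricted to $z=1$, and when $T$ is restricted to $\C^*$. This gives both statements.
\end{proof}

\subsection{A sign}\label{sign}

\begin{prop}
Suppose $F$ covers $F'$, and let $V$ be a component of $\Lambda_F^+$ through $p=p_{F'}$. Then $\mu_{n+1}(\OO_V)<0$ at $p$.
\end{prop}

\begin{proof}
We work in $\UU_{F'}$. The cone $M_{F'}^+$ has dimension $n$. So there are homogeneous functions $g_1,\dots,g_n$ of positive degree whose only common zero on it is $p$. By Lemma \ref{chain}, every component of $V\cap\{g_1=\cdots=g_n=0\}$ through $p$ lies in $\Y_{F'}^-$. By Lemma \ref{cover} it has dimension at most one.

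Consider a chain $V=V_0\supset V_1\supset\cdots\supset V_n\ni p$, in which $V_i$ is a component of $V_{i-1}\cap\{g_i=0\}$. Since $\dim V=n+1$, the dimension must drop by exactly one at each step. By \eqref{rec}, the number $(\prod\deg g_i)\,\mu_{n+1}(\OO_V)$ is then a non-empty sum of positive multiples of numbers $\mu_1(\OO_{V_n})$.

Each $V_n$ is a curve in $M_{F'}^-$. Its Hilbert series differs by a Laurent polynomial from $1/(1-q^{-k})$, for some $k>0$. So $\mu_1(\OO_{V_n})=-1/k$.
\end{proof}

\subsection{Two Koszul complexes}\label{kos}
For a module $P$ over any of our Cherednik algebras, $P\otimes\bigwedge^\bullet\h^*$ carries the $W$-equivariant differentials
$$\delta^+=\sum_iy_i\otimes(x_i\wedge-),\qquad\delta^-=\sum_ix_i\otimes\iota(y_i).$$
Let $e\in\C W$ be the trivial idempotent, and put $\PP=\pi^*(\mathbf He)$. This is a coherent sheaf on $\Y$ with an action of $\mathbf H$. Let $K^\pm$ be the complex $(\PP\otimes\bigwedge^\bullet\h^*,\delta^\pm)$. It is $T$-equivariant if we give $\bigwedge^i\h^*$ the weight $(q/\hbar)^i$ in $K^+$ and $q^i$ in $K^-$. Put $K_E^\pm=\Hom_W(E,K^\pm)$.

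\begin{lem}
If $E\in F$, then the homology of $K_E^\pm$ is supported on $\Lambda_F^\pm\cup(M_\theta\cap\Y^\pm)$. The $(n+1)$-dimensional cycle of $(-1)^n\sum_{E\in F}(\dim E)[K_E^+]$ contains every component of $\Lambda_F^+$ with positive multiplicity.
\end{lem}

\begin{proof}
The $y_i$ kill the homology of $K^+$ and the $x_i$ kill that of $K^-$. So the supports lie in $\Y^\pm$, and it remains to study the fibre $z=1$.

There $P=\mathsf H_{0,\theta}e$ is free over $\C[\h]$ and over $\C[\h^*]$. Hence the only homology of $K^-$ is $P/\h^*P\cong\C[\h^*]$, in degree $0$. The only homology of $K^+$ is $(P/\h P)\otimes\bigwedge^n\h^*$, in degree $n$. The supports are closed and $\C^*$-stable. For the first assertion it is therefore enough to show that they contain no fixed point other than $p_F'$.

By the Koszul resolution of $\Delta^0(E)$, the complex $K_E^+$ computes $\Ext^\bullet(\Delta^0(E),P)$. This is supported inside $\supp\Delta^0(E)$, whose only fixed point is $p_F'$ by \ref{fam}.

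Suppose that $p'_{F'}$ lies in the support of $K_E^-$, and let $\bar P$ be the fibre of $P$ at this point. Then $E$ occurs in $\bar P/\h^*\bar P$. So it occurs in $L/\h^*L$ for some composition factor $L=L^0(E')$ of $\bar P$, where $E'\in F'$. But $L/\h^*L=E'$, so $F'=F$.

At any point of $X_F^+$ the fibre of $P$ is non-zero, and $\h$ acts on it nilpotently. So the point lies in the support of $P/\h P$. By the first assertion only the summands $K_E^+$ with $E\in F$ can contribute there. This proves the second assertion.
\end{proof}

\subsection{The first order term}\label{key}
Let $E\notin F'$. By Lemmas \ref{attr}, \ref{loc} and \ref{kos} we may define
$$\mu^\pm(E,F')=\lim_{q\to1}(1-q)^{n+1}\ch_{F'}(K_E^\pm)\big|_{\hbar=1}.$$
If $E\in F$, this number is zero unless $p_{F'}\in\Lambda_F^\pm$.

\begin{prop}
$\displaystyle\mu^+(E,F')-\mu^-(E,F')=\frac{(-1)^{n+1}}{|W|}\langle d\chi_{F'},\chi_E\rangle.$
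\end{prop}

\begin{proof}
Consider the class functions $k^\pm=\sum_{E'\in\irr W}\ch_{F'}(K^\pm_{E'})\chi_{E'}$. The two complexes have the same terms up to shifts of weight. Taking determinants on $\h^*$, we obtain
$$k^+(w)-k^-(w)=(1-\hbar)k^-(w)\cdot\frac1{1-\hbar}\left(\frac{\det(1-q\hbar^{-1}w)}{\det(1-qw)}-1\right).$$

Let $\hbar$ tend to $1$. The second factor becomes the rational function $-\sum_{k\geq1}q^k\psi^k(w)$. Its product with $1-q$ tends to $-d(w)$ as $q\to1$.

By Lemmas \ref{loc} and \ref{kos}, the factor $(1-\hbar)k^-(w)$ becomes $\sum_{E'\in F'}\chi_{E'}(w)h_{E'}(q)$, where $h_{E'}$ is the Hilbert series of $\Hom_W(E',\C[\h^*])$. This module is free of rank $\dim E'$ over $\C[\h^*]^W$, and $y_i$ has weight $q^{-1}$. So $(1-q)^nh_{E'}$ tends to $(-1)^n\dim E'/|W|$.

Altogether $(1-q)^{n+1}(k^+-k^-)|_{\hbar=1}$ tends to $(-1)^{n+1}d\chi_{F'}/|W|$. Now take the coefficient of $\chi_E$.
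\end{proof}

\subsection{Proof of Theorem \ref{thmN}}
For $F\neq F'$ the proposition gives
$$N(F,F')=(-1)^{n+1}|W|\sum_{E\in F}(\dim E)\big(\mu^+(E,F')-\mu^-(E,F')\big).$$
If this is non-zero, then $p_{F'}$ lies in $\Lambda_F^+$ or in $\Lambda_F^-$. By Corollary \ref{chain} the families are comparable.

Suppose that $F$ covers $F'$. Then $F\to F'$, so $p_{F'}\in\Lambda_F^+$. Also $p_{F'}\notin\Lambda_F^-$, so the terms $\mu^-$ vanish. By Lemma \ref{kos}, $N(F,F')$ is then a non-empty sum of positive multiples of numbers $-\mu_{n+1}(\OO_V)$, with $V$ as in Proposition \ref{sign}. So it is positive.

The last statement of the theorem follows, because a finite ordering is generated by its covers. \qed

\section{Category $\OO$}

\subsection{A sum formula}\label{sum}
We now take $t=1$. Fix $r\in\C$ and work over $\oo=\C[[z-r]]$. Let $\Delta(E)$ and $\nabla(E)$ be the standard and costandard modules over $\oo$, \cite[Section 2]{GGOR}. They have the same graded character, and $\eu$ acts in degree $k$ by $k+z\,c(E)$. In particular, if $E'\ne E$ and $L_r(E')$ occurs in $\Delta_r(E)$, then $r(c(E')-c(E))$ is a positive integer.

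The canonical map $\Delta(E)\to\nabla(E)$ is an isomorphism over the fraction field, where both modules are simple. Modulo $z-r$ its image is $L_r(E)$. Let $Q(E)$ be its cokernel. The $(z-r)$-adic filtration of $Q(E)$ has first layer $\nabla_r(E)/L_r(E)$, and the other layers are quotients of this one. Only finitely many layers are non-zero, since $Q(E)$ has finite length in each degree and simple constituents begin in finitely many degrees.

Thus $Q(E)$ has a class in the Grothendieck group of $\OO_{r\theta}$. Its constituents are exactly those of $\Delta_r(E)$ other than $L_r(E)$. Define
$$J_r(E,E')=\begin{cases}\langle\psi^k\chi_E,\chi_{E'}\rangle&\text{if }k=r(c(E')-c(E))\text{ is a positive integer,}\\0&\text{otherwise.}\end{cases}$$
The following formula of Jantzen type is a consequence of the homotopy formula of Dunkl and Opdam. We use it as a tool, and claim no novelty for it or for its companion in \ref{cox}.

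\begin{lem}
$[Q(E)]=\sum_{E'}J_r(E,E')[\Delta_r(E')]$.
\end{lem}

\begin{proof}
We may assume that $k=r(c(E')-c(E))$ is a positive integer, since otherwise $[\Delta_r(E')]$ cannot occur. For a graded module $P$ put
$$C^i(P)=\Hom_W\big(E',P_{k-i}\otimes\textstyle\bigwedge^i\h^*\big).$$
The complex $(\C[\h]\otimes\bigwedge^\bullet\h^*,\delta^-)$ resolves $\C$. So the coefficient we want is $\sum(-1)^i\len C^i(Q(E))$.

The module $\nabla(E)$ is cofree over $\oo[\h^*]$, so $(C^\bullet(\nabla(E)),\delta^+)$ is exact. Writing $C^i=C^i(\Delta(E))$, the coefficient is therefore $-\sum(-1)^i\len H^i(C^\bullet,\delta^+)$.

By \cite[Section 2.2]{DO}, on $P\otimes\bigwedge^i\h^*$ we have
$$\delta^+\delta^-+\delta^-\delta^+=\eu\otimes1+i-z\mathbf b,$$
with $\mathbf b$ acting diagonally. (It is proved there for the polynomial representation, which is faithful.) On $C^\bullet$ this operator is the scalar $u=k+z(c(E)-c(E'))$, a uniformiser of $\oo$.

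Let $B^i\subset C^i$ be the kernel of $\delta^-$. The complex $(C^\bullet,\delta^-)$ is exact, and $\delta^-\delta^+=u$ on $B^i$. So the submodules $B^i\oplus\delta^+B^{i-1}$ form a subcomplex which is exact for $\delta^+$. The map $\delta^-$ identifies the quotient in degree $i$ with $B^{i-1}/uB^{i-1}$. Since $\rk C^i=\rk B^i+\rk B^{i-1}$, our coefficient is
$$\sum_i(-1)^i\rk B^i=\sum_i(-1)^{i-1}\,i\,\rk C^i .$$
Newton's identity $\psi^k=\sum_i(-1)^{i-1}i\,[\bigwedge^i\h^*][S^{k-i}\h^*]$ shows that this is $\langle\psi^k\chi_E,\chi_{E'}\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thmO}}
Let $\lhd$ be the transitive relation generated by the decomposition numbers, as in the statement. It is an ordering, because $F'\lhd F$ implies $c(F')>c(F)$. We show that it has the same description as $\prec$.

Let $c(F)<c(F')$, and put $r_k=k/(c(F')-c(F))$. By \eqref{avg},
\begin{equation}\label{NJ}
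N(F,F')=\frac1{|W|}\sum_{k=1}^{|W|}\ \sum_{E\in F,\,E'\in F'}\dim E\,\dim E'\;J_{r_k}(E,E').
\end{equation}
Expand $[Q(E)]$ in simple modules, and then expand these in standard modules by inverting the decomposition matrix. This shows that $J_{r_k}(E,E')\neq0$ implies $F'\lhd F$. So $N(F,F')\neq0$ implies $F'\lhd F$.

Now suppose that $F$ covers $F'$ for $\lhd$. For $E\in F$, $E'\in F'$ and $r=r_k$ we have
$$[Q(E):L_r(E')]=\sum_{E''}J_r(E,E'')\,[\Delta_r(E''):L_r(E')].$$
A non-zero term with $E''\neq E'$ would give a family strictly between $F'$ and $F$. Hence $J_{r}(E,E')=[Q(E):L_r(E')]\geq0$. A cover is one of the generating relations, so this number is positive for some $k$, $E$ and $E'$. By periodicity we may take $k\leq|W|$. Then \eqref{NJ} gives $N(F,F')>0$.

By Theorem \ref{thmN}, $\lhd$ and $\prec$ coincide. The remaining statements follow from the reciprocity $(P(E'):\Delta(E))=[\Delta(E):L(E')]$ for the projective covers $P(E')$, \cite[2.6.2 and Proposition 3.3]{GGOR}. \qed

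\section{The $a$-function and Hecke algebras}

\subsection{Monotonicity}
Replace the degrees in \eqref{mom} by the second components of the bidegrees. This gives a moment map for the circle in the second factor of $T$, and $A(F)$ is its value at $p_F$. Equivalently, a bihomogeneous generator of $\LL$ at $p_F$ has weight
$$w_F=q^{m\,c(F)}\hbar^{m\,A(F)}.$$

\begin{prop}
If $F'\prec F$, then $A(F')<A(F)$.
\end{prop}

\begin{proof}
We may assume that $F\to F'$, by means of a point $v$. The function $g=\sigma_{F'}/\sigma_F$ is regular on $\UU_F$, has positive degree, and is non-zero at $v$. The second component of its bidegree is $b=jm(A(F')-A(F))$. Suppose that $b\geq0$.

Since $X_F^+$ is finite over $\h/W$, on $X_F^+$ there is a homogeneous equation $g^k+\sum_{i\geq 1} h_ig^{k-i}=0$ with $h_i\in\C[\h]^W_+$. By equivariance, $g^k+\sum_{i\geq 1} h_iz^{bi}g^{k-i}$ vanishes on the part of $\Y_F^+$ where $z\neq0$. By Lemma \ref{attr} it vanishes on all of $\Y_F^+$, and so at $v$. But $v\in\Y^-$, so every $h_i(v)$ is zero. Thus $g(v)=0$, a contradiction.
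\end{proof}

\subsection{Proof of \eqref{Aform}}
Let $E\in F$, and let $\GG=(-1)^n[K_E^+]$, a class on $\Y^+$. For $j=0,1$ push $\GG\otimes\LL^j$ forward along the proper map $\Y^+\to\A^1\times\h/W$. By localisation, the Hilbert series of the result is
$$\frac{\kappa_j(q,\hbar)}{(1-\hbar)\prod_i(1-q^{d_i})}=\sum_{F'}\ch_{F'}(\GG)\,w_{F'}^{\,j}.$$
Here $\kappa_j$ is a Laurent polynomial, and the $d_i$ are the degrees of $W$. The value $\kappa_0(1,1)$ is the generic rank, which is $\dim E$.

A large power $\tau$ of the discriminant lies in $R_1$ and generates $\LL$ over $U$. So $\kappa_1-q^{\deg\tau}\kappa_0$ is the numerator for a class supported on $\tau=0$. A component of this divisor has numerator $1-q^k$ for some $k$. A module supported in codimension at least two has a numerator vanishing to second order at $(1,1)$. Hence $\partial\kappa_0/\partial\hbar$ and $\partial\kappa_1/\partial\hbar$ agree at $(1,1)$.

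Now apply $-\partial/\partial\hbar$ at $\hbar=1$ to the identity
$$\kappa_1-w_F\kappa_0=(1-\hbar)\prod_i(1-q^{d_i})\sum_{F'\neq F}\ch_{F'}(\GG)(w_{F'}-w_F),$$
and let $q\to1$. As $\prod d_i=|W|$, we find
$$A(F)\dim E=(-1)^{n+1}|W|\sum_{F'\neq F}\mu^+(E,F')\,(c(F')-c(F)).$$
By Corollary \ref{chain}, $\mu^+(E,F')=0$ if $c(F')\leq c(F)$, while $\mu^-(E,F')=0$ if $c(F')>c(F)$. Proposition \ref{key} now gives \eqref{Aform}. \qed

\subsection{Coxeter groups}\label{cox}
Let $W$ be a Coxeter group, so that $\mathbf b=\sum_s\theta_s(1-s)$, summed over the reflections. Both $A$ and the $a$-function are homogeneous in $\theta$, so we may assume that the $\theta_s$ are integers.

Consider the Hecke algebra with quadratic relations $(T_s-v^{\theta_s})(T_s+v^{-\theta_s})=0$ and its standard trace. We recall the following from \cite[Section 1.3]{GJ} and \cite[Section 9.4]{GP}. The Schur element $\mathsf s_E$ is a Laurent polynomial in $v$. Its lowest exponent is $-2a_E$, which defines $a_E$. Its highest exponent is $2a'_E$, where $a'_E=a_{E\otimes\sgn}$ is the $a$-invariant of $E$ for $-\theta$. The Schur elements of $E$ and $E\otimes\sgn$ differ by a power of $v$, and
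$$a'_E-a_E=\omega_E:=\sum_s\theta_s\chi_E(s)/\dim E .$$
In the appendix we check that, for every $r\in\C$,
\begin{equation}\label{schur}
\dim E\cdot\ord_{z=r}\mathsf s_E(e^{\pi\sqrt{-1}z})=\sum_{E'}\dim E'\,\big(J_r(E,E')+J_r(E',E)\big).
\end{equation}

The right hand side vanishes for non-real $r$. So all $2(a_E+a'_E)$ zeros of $\mathsf s_E$ in $\C^*$ lie on the unit circle. Put $\nu_{E'}=\langle d\chi_{E'},\chi_E\rangle\dim E'/\dim E$. Sum \eqref{schur} over $0<r\leq2k$, for a sufficiently divisible $k$, and use \eqref{avg}. This gives
$$a'_E+a_E=\sum_{E'}\nu_{E'}\,|c(E')-c(E)|.$$

Next, $\sum_{E'}(\dim E')\chi_{E'}(w)(c(E')-c(E))$ is the trace of $w(\mathbf b-c(E))$ on the regular representation. Since $\mathbf b-c(E)=\omega_E-\sum_s\theta_ss$, we get
$$\sum_{E'}\nu_{E'}\,(c(E')-c(E))=n\,\omega_E-(n-1)\,\omega_E=a'_E-a_E .$$
Adding the last two equations and comparing with \eqref{Aform} shows that $a'_E=A(F)$. This completes the proof of Theorem \ref{thma}. \qed

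\section{Connections to other resolutions}\label{conn}

\subsection{All partial resolutions occur}

\begin{prop}
Every projective crepant birational morphism $M\to X_0$ with $M$ normal is isomorphic to $M_\theta\to X_0$ for some $\theta$.
\end{prop}

\begin{proof}
The class group of $X_0$ is finite. So an ample $\Q$-line bundle $L$ on $M$ is a combination of exceptional divisors, and $M$ is recovered from this combination as a $\proj$. By \cite{IR}, crepant divisors over $X_0$ correspond to conjugacy classes of age one, which here are the classes of reflections. They are therefore the divisors appearing in the minimal resolutions of the transversal $A_{e_H-1}$ singularities. Intersection matrices are non-degenerate, so $(M,L)$ is determined by the degrees of $L$ on the curves of these resolutions. The degrees are non-negative rationals.

By the local description in \ref{liou}, the degrees for $(M_\theta,\LL^{1/m})$ can be computed with $W=W_H$ and $n=1$. In that case $c(\eta)=e_H\theta_\eta$, and \eqref{Aform} gives $A(\eta)=\sum_{\eta'}\max\{0,\theta_{\eta'}-\theta_\eta\}$. List the $\theta_\eta$ as $\theta^{(1)}\geq\cdots\geq\theta^{(e_H)}$. In passing from $\theta^{(k+1)}$ to $\theta^{(k)}$, the bidegree $(c+A,A)$ changes by
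$$(\theta^{(k)}-\theta^{(k+1)})\,(e_H-k,\,-k).$$
The $k$th curve has coordinate $x^{e_H-k}y^{-k}$, so the degree on it is $\theta^{(k)}-\theta^{(k+1)}$. These differences can be any non-negative rationals.
\end{proof}

\subsection{Quiver varieties}
Let $W=G(\ell,1,n)$, and let ${\bf h}=(h,H_1,\dots,H_{\ell-1})$ be a parameter of \cite{G2} off the G.I.T.\ walls. Give the coordinate hyperplanes the parameters $0,H_1,H_1+H_2,\dots$, and give the other hyperplanes $0,-h$. Then $c_\theta$ is Gordon's function $c_{\bf h}$.

Over the codimension two strata, the transversal slices of his quiver variety are the quiver varieties of types $A_{\ell-1}$ and $A_1$ with stability parameters $\pm(H_1,\dots,H_{\ell-1})$ and $\pm h$, \cite[Section 6]{Nak}. Their polarisations have the degrees just computed. So his quiver variety is $M_\theta$.

\subsection{Limits of the description}
Theorem \ref{thmN} takes the partition into families as its input. It determines the ordering generated by the closure relations, but it does not decide which individual intersections $\overline{M_F^+}\cap M_{F'}^+$ are non-empty. We have identified $A_\theta$ with the valuation of a Schur element only for Coxeter groups.

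\appendix
\section{The order of vanishing of a Schur element}

\subsection{}
We prove \eqref{schur}, using the notation of \ref{sum} and \ref{cox}. The deformation of $\OO_{r\theta}$ over $\oo$ is a highest weight category, and it is split semisimple over the fraction field. The KZ-functor is $\Hom(P,-)$ for a projective object $P$, and $\End(P)^{\rm op}$ is the Hecke algebra at $v=e^{\pi\sqrt{-1}z}$, \cite[Section 5.2]{R}.

Over the fraction field this functor sends $\Delta(E)$ to the module labelled by $E$, or by $E\otimes\sgn$, according to conventions. This holds near $z=0$, and hence everywhere because monodromy is analytic in $z$. The choice does not affect \eqref{schur}.

The object $P$ has a standard filtration in which $\Delta(E)$ occurs $\dim E$ times. Its reduction modulo $z-r$ is injective, \cite[Proposition 5.21]{GGOR}, so $P$ also has a costandard filtration.

\subsection{}
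Refine the highest weight ordering to a total ordering. Let $I_{\geq E}$ be the ideal of elements of $\End(P)$ which, over the fraction field, lie in the blocks labelled by the $E'\geq E$. Define $I_{>E}$, $I_{\leq E}$ and $I_{<E}$ similarly. Put $V=\Hom(P,\nabla(E))$, a free $\oo$-module of rank $\dim E$. Applying $\Hom(P,-)$ to the two filtrations of $P$ gives
$$I_{\geq E}/I_{>E}=\Hom(P,\Delta(E))\otimes V^*,\qquad I_{\leq E}/I_{<E}=V\otimes\Hom(\Delta(E),P).$$
Both are sublattices of $V\otimes V^*$. Here $\Hom(\Delta(E),P)$ maps to $V^*$ by composition into $\Hom(\Delta(E),\nabla(E))=\oo$.

For the symmetrising form we have $I_{\geq E}^\perp=I_{<E}$ and $I_{>E}^\perp=I_{\leq E}$. So the two lattices are dual under $\tr/\mathsf s_E$, whereas $V\otimes V^*$ is self-dual under $\tr$. Comparing determinants and dividing by $\dim E$, we obtain
$$\dim E\cdot\ord\mathsf s_E=\len\big(V/\Hom(P,\Delta(E))\big)+\len\big(V^*/\Hom(\Delta(E),P)\big).$$
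The first term is the length of $\Hom(P,Q(E))$. By Lemma \ref{sum} it equals $\sum_{E'}\dim E'\,J_r(E,E')$.

\subsection{}
For an object $B$ with a standard filtration put
$$\varphi(B)=\len\operatorname{coker}\big(\Hom(\Delta(E),B)\to\Hom(B,\nabla(E))^*\big)-\sum_{i\geq1}(-1)^i\len\Ext^i(\Delta(E),B).$$
The functor $\Hom(-,\nabla(E))$ is exact on such objects, so $\varphi$ is additive by the long exact sequence. Clearly $\varphi(\Delta(E))=0$.

If $E'\neq E$, then $\Ext^\bullet(\Delta(E),\nabla(E'))=0$, and so
$$\varphi(\Delta(E'))=\sum_{i\geq0}(-1)^i\len\Ext^i(\Delta(E),Q(E')).$$
This is the coefficient of $[\nabla_r(E)]=[\Delta_r(E)]$ in $[Q(E')]$, namely $J_r(E',E)$. Therefore $\varphi(P)=\sum_{E'}\dim E'\,J_r(E',E)$.

Since $P$ has a costandard filtration, the higher $\Ext$ groups in $\varphi(P)$ vanish. So $\varphi(P)$ is the length of $V^*/\Hom(\Delta(E),P)$. This proves \eqref{schur}.

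\end{document}
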